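\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\N}{\mathcal N}
\newcommand{\bN}{\mathbf N}

\title{Mean field games master equation beyond the $L^2$-monotone setting: accretive coefficients}
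\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that displacement monotonicity is one member of a large family of conditions under which the mean field game master equation is globally well posed. For a quadratic Hamiltonian, it is enough that the coefficients be uniformly continuous and accretive for some law invariant norm on random variables, for instance any $L^p$ norm with $1\leq p\leq\infty$. Idiosyncratic and common noise are both allowed, and both may vanish. The family cannot be enlarged without losing uniform stability: a Lipschitz running coupling has equilibria which are stable uniformly in the horizon, the discount rate and the additive noise if and only if it is accretive for an equivalent law invariant norm. Applications include games with non-reciprocal attraction, which are neither Lasry--Lions nor displacement monotone, and games with interaction through quantiles. For general Hamiltonians and Lipschitz coefficients, we prove global well-posedness under a notion of $L^p$-monotonicity, $2\leq p<\infty$.
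\end{abstract}
\maketitle

\section{Introduction}

\subsection{General introduction}
This article introduces a family of structural conditions, indexed by norms on random variables, under which the master equation of mean field games (MFG) can be solved on time intervals of any length. The $L^2$ norm gives back displacement monotonicity.

MFG and their master equation go back to \cite{LL,Lions}. Over long horizons equilibria need not be unique, and the global theory rests mainly on two assumptions. The first is Lasry--Lions monotonicity \cite{CDLL,CCD}. The second is displacement monotonicity, or $L^2$-monotonicity \cite{Lions,Ahuja,GM,GMMZ,BMM,JM}. Much recent work lowers the regularity needed within these regimes. Monotone solutions were introduced in \cite{Bertucci} and Lipschitz solutions in \cite{BLL}. Meynard \cite{Meynard}, whose paper is our starting point, constructs solutions for $L^2$-monotone coefficients with less than Lipschitz regularity. Several weak notions are compared in \cite{LLMW}.

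The question of which other conditions guarantee uniqueness was raised explicitly by Graber and M\'esz\'aros \cite{GrM}, who proposed two. Other answers include anti-monotonicity \cite{MZ}, transformations which bring a game back to a displacement monotone one \cite{BM,CDLM}, and sign conditions for systems interacting through expectations \cite{HL}. Submodular games have extremal equilibria, but may have several \cite{DFFN}. As far as we know, accretivity in non-Hilbertian norms has not been used for the master equation before.

\subsection{Setting and motivation}
As in \cite{Meynard}, we work with the equation for the gradient of the value function, with time reversed, and we do not require the coefficients to be gradients:
\begin{equation}\label{ME}
\left\{\begin{array}{l}
\displaystyle\partial_tW+\rho W+F(x,m,W)\cdot\nabla_xW+\int F(y,m,W(t,y,m))\cdot D_mW(t,x,m,y)\,m(dy)\\[2mm]
\displaystyle\quad-(\sigma+\beta)\Big(\Delta_xW+\int\operatorname{div}_yD_mW\,dm\Big)-2\beta\int\operatorname{div}_xD_mW\,dm\\[2mm]
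\displaystyle\quad-\beta\iint\operatorname{Tr}D^2_{mm}W\,dm\,dm=G(x,m,W),\\[2mm]
W(0,x,m)=W_0(x,m).
\end{array}\right.
\end{equation}
Here $\rho\geq0$ is a discount rate, and $\sigma,\beta\geq0$ are the intensities of the idiosyncratic and common noise. A game with Hamiltonian $H$ corresponds to $F=D_pH$ and $G=-D_xH$. With $\eta_t=\sqrt{2\sigma}B^1_t+\sqrt{2\beta}B^0_t$, the characteristics on $[0,T]$ are
\begin{equation}\label{FB}
\left\{\begin{array}{l}
\displaystyle X_t=X_0-\int_0^tF(X_s,m_s,U_s)ds+\eta_t,\\[2mm]
\displaystyle U_t=\E\Big[e^{-\rho(T-t)}W_0(X_T,m_T)+\int_t^Te^{-\rho(s-t)}G(X_s,m_s,U_s)ds\,\Big|\,\cF_t\Big].
\end{array}\right.
\end{equation}
By an \emph{equilibrium} we mean a solution of this system for which $m_t$ is the law of $X_t$ given the common noise. Until Section \ref{sec:general} we assume that
\begin{equation}\label{quad}
F(x,m,u)=u,\qquad G=G(x,m).
\end{equation}
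If $G=\nabla_xf$ and $W_0=\nabla_xg$, then \eqref{FB} is the Pontryagin system of the game with dynamics $dX=a\,dt+d\eta$, running cost $\frac12|a|^2+f(X,m)$ and terminal cost $g(X,m)$.

A simple model shows what the two classical conditions leave out. Take $d=1$ and $f(x,m)=\int\psi(x-y)m(dy)$, with $\psi$ convex and not affine. This game is never Lasry--Lions monotone. It is displacement monotone only if $\psi$ is even up to an affine function, that is, only if any two players attract each other with equal strength. This excludes players who only care about those ahead of them. We shall see that no such symmetry is needed.

\subsection{Main contributions}
Let $\tilde v(X)=v(X,\cL(X))$ be the lift of a coefficient $v$, and let $\N$ be a law invariant norm. Our structural assumption is that, for $v=G$ and $v=W_0$,
\begin{equation}\label{acc}
\forall\lambda>0,\qquad\N(X-Y)\leq\N\big(X-Y+\lambda(\tilde v(X)-\tilde v(Y))\big).
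\end{equation}
The norm need not be smooth or strictly convex. This matters, since the model above requires the $L^\infty$ norm.

Our main result is Theorem \ref{thm:master}. Under \eqref{quad}, if the coefficients are uniformly continuous and satisfy \eqref{acc}, then \eqref{ME} has a unique global solution for all $\rho,\sigma,\beta\geq0$. The solution is again accretive, and it is Lipschitz if the data are. Solutions are defined by integration along characteristics, as in \cite{BLL}. The underlying Theorem \ref{thm:eq} gives a unique equilibrium for an arbitrary additive noise, together with the contraction
\[\E\,\N(X_t-Y_t)\leq\E\,\N(X_0-Y_0),\]
where $\N$ is computed conditionally on the common noise. That theorem also covers quantile interactions, which are discontinuous in every $\cW_q$ with $q<\infty$.

Theorem \ref{thm:converse} is a converse. Suppose that $G$ is Lipschitz and that equilibria are $K$-Lipschitz functions of their initial condition in a norm $\N_0$, for all horizons, discount rates and additive noises. Then $G$ satisfies \eqref{acc} for a law invariant norm with $\N_0\leq\N\leq K\N_0$. Accretivity is therefore exactly the condition for uniform stability.

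For general, possibly non-separable, coefficients our result is narrower. Theorem \ref{thm:general} treats Lipschitz data and the norms $L^p$, $2\leq p<\infty$.

The usual estimates come from differentiating $\E[(X_t-Y_t)\cdot(U_t-V_t)]$, and a general norm offers no such quantity. Instead we write the solution as an average, built from conditional expectations, of explicit Euler steps $X-\lambda\tilde G(X)$. Law invariant norms decrease under such averages. Without noise and discount, the system reduces to $\ddot X=\tilde G(X)$. That equation was studied by Barbu \cite{Barbu} and Brezis \cite{Brezis} for monotone operators, and by Poffald and Reich \cite{PR} for accretive operators under geometric assumptions on the Banach space. These works are the closest to ours on the functional analytic side.

\subsection{Organization of the paper}
Section \ref{sec:acc} states the hypotheses and gives examples. Section \ref{sec:key} contains the key estimate and an abstract existence result. We apply them in Section \ref{sec:master} to equilibria, to the master equation and to games with finitely many players. The converse is proved in Section \ref{sec:converse}, and general Hamiltonians are treated in Section \ref{sec:general}.

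\subsection{Notation}
\begin{enumerate}
\item[-] An exponent $q\in[1,\infty)$ is fixed. The space $\cP_q$ of probability measures on $\R^d$ with $M_q(\mu)=(\int|x|^qd\mu)^{1/q}<\infty$ carries the Wasserstein distance $\cW_q$.
\item[-] A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:\R^+\to\R^+$ with $\omega(0)=0$.
\item[-] A \emph{basis} is a product $\Omega=\Omega^0\times\Omega^1$ of two filtered standard probability spaces, with $\Omega^1$ atomless, endowed with the completed filtration $\cF_t=\cF^0_t\otimes\cF^1_t$. The factor $\Omega^0$ carries the common noise. We write $\E_t=\E[\,\cdot\,|\cF_t]$.
\item[-] We set $\cH=L^q(\Omega^1;\R^d)$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega^1)$. The space $\cE=L^1(\Omega^0;\cH)$ has norm $\|X\|=\E\|X\|_q$. For $X\in\cE$, $\cL(X)$ is the law of $X$ on $\Omega^1$. It is a random measure defined on $\Omega^0$.
\item[-] A \emph{process} is a bounded Borel map $X:[0,T]\to\cE$ such that $X_t$ is $\cF_t$-measurable for each $t$. Time integrals are Bochner integrals. By martingale convergence $t\mapsto\E_tZ$ has one-sided limits, so $(t,Z)\mapsto\E_tZ$ is Borel.
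\item[-] A \emph{flow} is a measurable adapted map $m:[0,T]\times\Omega^0\to\cP_q$ with $\sup_t\E M_q(m_t)<\infty$. If $X$ is a process, then $\cL(X)$ is a flow.
\item[-] Constants $C$ depend only on the data and on an upper bound for $T$.
\end{enumerate}

\subsection{Preliminaries}
\begin{definition}
An \emph{admissible norm} is a subadditive, absolutely homogeneous, lower semicontinuous map $\N:\cH\to[0,\infty]$ such that $\N(X)$ depends only on the law of $X$ and, for some $c\geq1$,
\[c^{-1}\|X\|_q\leq\N(X)\leq c\|X\|_\infty,\qquad|X|\leq|Y|\implies\N(X)\leq c\,\N(Y).\]
For $X\in\cE$ we set $\bN(X)=\E\,\N(X)$.
\end{definition}
For example, $X\mapsto\|\,|X|_*\|_p$ is admissible for every norm $|\cdot|_*$ on $\R^d$ and every $p\in[q,\infty]$. By Fatou's lemma $\bN$ is lower semicontinuous on $\cE$. Hence it satisfies Jensen's inequality for Bochner integrals, and the processes with $\sup_t\bN(X_t)<\infty$ form a Banach space for this norm. We denote it by $\B$. The next fact is familiar from the theory of law invariant risk measures.

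\begin{lemma}\label{lem:jensen}
For all $X\in\cE$ and all $t$, $\bN(\E_tX)\leq\bN(X)$.
\end{lemma}
\begin{proof}
Let $X\in\cH$ and let $\mathcal G$ be generated by a finite partition of $\Omega^1$. Choose variables $X_n$ which, on each cell, are independent and have the conditional law of $X$. Each $X_n$ has the law of $X$, and their averages converge in $\cH$ to $\E[X|\mathcal G]$. Thus $\N(\E[X|\mathcal G])\leq\N(X)$. Martingale convergence and lower semicontinuity extend this to any $\sigma$-field, in particular to $\cF^1_t$. Conditioning next on $\cF^0_t$ decreases $\bN$, because $\N$ is a countable supremum of continuous linear forms on $\cH$.
\end{proof}

A map $B$ on a normed space is \emph{accretive} if $\|x-y\|\leq\|x-y+\lambda(Bx-By)\|$ for all $x,y$ and $\lambda>0$. We use one result on such maps.
\begin{thm}[Martin \cite{Martin}; see also {\cite[\S13]{Deimling}}]\label{thm:martin}
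If $B$ is a continuous accretive map from a real Banach space to itself, then $I+B$ is bijective.
\end{thm}
We also record a consequence of convexity, valid in any normed space:
\begin{equation}\label{left}
\|x-\varepsilon y\|\leq\|x\|+o(\varepsilon)\text{ as }\varepsilon\downarrow0\quad\implies\quad\forall\lambda>0,\ \|x\|\leq\|x+\lambda y\|.
\end{equation}

\section{Accretive coefficients}\label{sec:acc}

\subsection{Definition and hypotheses}
\begin{definition}
A function $v:\R^d\times\cP_q\to\R^d$ with linear growth is \emph{$\N$-accretive} if \eqref{acc} holds for all $X,Y\in\cH$ with $\N(X-Y)<\infty$.
\end{definition}
For $\N=\|\cdot\|_q$ with $q>1$, differentiating at $\lambda=0$ shows that this means
\[\E\big[|X-Y|^{q-2}(X-Y)\cdot(\tilde v(X)-\tilde v(Y))\big]\geq0.\]
For $q=2$ this is $L^2$-monotonicity. In what follows $v$ stands for either $G$ or $W_0$.

\begin{hyp}\label{H1}
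There is an admissible norm $\N$ for which $G$ and $W_0$ are both $\N$-accretive.
\end{hyp}
\begin{hyp}\label{H2}
There is a modulus $\omega$ such that $|v(x,\mu)-v(y,\nu)|\leq\omega(|x-y|)+\omega(\cW_q(\mu,\nu))$.
\end{hyp}
Since $\R^d\times\cP_q$ is a geodesic space, Hypothesis \ref{H2} is just uniform continuity. To construct equilibria we need less.
\begin{hyp}\label{H3}
The functions $G,W_0$ are Borel. There are a modulus $\omega$, a constant $L$ and a norm $|\cdot|_*$ on $\R^d$ such that
\begin{enumerate}
\item[(a)] $|v(x,\cL(X))-v(y,\cL(Y))|\leq\omega(|x-y|)+\omega(\N(X-Y))$ whenever $\N(X-Y)<\infty$;
\item[(b)] $|v(x,\mu)-v(x,\delta_0)|\leq L(1+M_q(\mu))$;
\item[(c)] $v(\cdot,\mu)$ is accretive on $(\R^d,|\cdot|_*)$ for every $\mu$.
\end{enumerate}
\end{hyp}

\begin{lemma}\label{lem:swap}
Hypotheses \ref{H1} and \ref{H2} imply Hypothesis \ref{H3}.
\end{lemma}
\begin{proof}
Concavity gives (b), and gives (a) with the modulus $c\,\omega$. For (c) we exchange two small groups of players, as is done in the $L^2$ case (compare \cite[Section 1.6]{Meynard}). Let $O,O'\subset\Omega^1$ be disjoint events of probability $\varepsilon$, and let $s=1_O-1_{O'}$. Then $|x|_\varepsilon=\N(sx)/\N(se_1)$ is a norm on $\R^d$ with $c^{-1}|x|\leq|x|_\varepsilon\leq c|x|$. Along a sequence $\varepsilon\to0$, it converges locally uniformly to a norm $|\cdot|_*$.

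Given $x,y,\mu$, let $(X,Y)=(x,y)$ on $O$ and $(X,Y)=(y,x)$ on $O'$. Elsewhere let $X=Y$ have conditional law $\mu$. Both variables have law $\mu_\varepsilon=(1-2\varepsilon)\mu+\varepsilon\delta_x+\varepsilon\delta_y$, so \eqref{acc} reads
\[|x-y|_\varepsilon\leq|x-y+\lambda(v(x,\mu_\varepsilon)-v(y,\mu_\varepsilon))|_\varepsilon.\]
We conclude by letting $\varepsilon\to0$, since $\mu_\varepsilon\to\mu$ in $\cP_q$.
\end{proof}

\begin{lemma}\label{lem:lift}
If $v$ satisfies Hypothesis \ref{H3}(a) and $\N(X-Y)<\infty$, then $\N(\tilde v(X)-\tilde v(Y))\leq3c^2\omega(\N(X-Y))$.
\end{lemma}
\begin{proof}
We may assume that $a=\N(X-Y)>0$. Since $\omega(r)\leq\omega(a)(1+r/a)$, we have $|\tilde v(X)-\tilde v(Y)|\leq\omega(a)(2+|X-Y|/a)$. It remains to use $\N(e_1)\leq c$ and $\N(|X-Y|e_1)\leq ca$.
\end{proof}

\subsection{Examples}
The first criterion adapts an argument of Crandall and Tartar \cite{CT}. We order $\R^d$ coordinatewise, write $\preceq$ for the associated stochastic order, and set $\mathbf1=(1,\dots,1)$.

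\begin{prop}\label{prop:coop}
Suppose that $v$ has linear growth, that $|v(x,\mu)-v(y,\mu)|\leq\omega(|x-y|)$, and that for every $i$
\begin{enumerate}
\item[-] $v_i(x,\mu)\geq v_i(y,\nu)$ whenever $x\leq y$, $x_i=y_i$ and $\mu\preceq\nu$;
\item[-] $v_i(x+h\mathbf1,\cL(X+h\mathbf1))\geq v_i(x,\cL(X))$ whenever $h\geq0$.
\end{enumerate}
Then $v$ is accretive for $\N(X)=\max_i\|X_i\|_\infty$, and Hypothesis \ref{H3}(c) holds for the maximum norm.
\end{prop}
\begin{proof}
Let $h=\N(X-Y)$ and $\delta>0$. After exchanging $X$ and $Y$ if needed, the event $\{X_i-Y_i\geq h-\delta\}$ has positive probability for some $i$. Let $Y'=Y+h\mathbf1$, so that $X\leq Y'$, and let $Y''$ be $Y'$ with its $i$th coordinate replaced by $X_i$. On this event,
\[v_i(X,\cL(X))\geq v_i(Y'',\cL(Y'))\geq v_i(Y',\cL(Y'))-\omega(\delta)\geq v_i(Y,\cL(Y))-\omega(\delta).\]
So the right side of \eqref{acc} is at least $h-\delta-\lambda\omega(\delta)$, and we let $\delta\to0$. The same inequalities give (c), because $\mu$ is dominated by its translate by $h\mathbf1$.
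\end{proof}

\begin{example}[Non-reciprocal attraction]\label{ex:pair}
Let $d=q=1$, let $\phi=\psi'$ be nondecreasing and uniformly continuous, and let
\[v(x,\mu)=\int\phi(x-y)\mu(dy).\]
Hypothesis \ref{H2} holds, and $v$ is $L^\infty$-accretive by Proposition \ref{prop:coop}.

Suppose that $v$ is also $L^p$-accretive for some $p<\infty$. Apply \eqref{acc} to the pair $(X+h,0)$, with $X$ bounded and $h\in\R$. For bounded $Z$ we have $\|Z+h\|_p-|h|\to\pm\E Z$ as $h\to\pm\infty$, so we obtain $\E\tilde v(X)=\phi(0)$. For $X$ uniform on $\{0,z\}$ this says that $\phi(z)+\phi(-z)=2\phi(0)$. Thus $v$ is not $L^p$-accretive for any finite $p$ unless $\phi-\phi(0)$ is odd. In particular it is not $L^2$-monotone.

The Lasry--Lions form of $\psi*\mu$ at $(\delta_0,\delta_z)$ equals $2\psi(0)-\psi(z)-\psi(-z)$. This is negative for some $z$ unless $\psi$ is affine. Both classical conditions therefore fail for $\psi(z)=\min(z,0)^2$.
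\end{example}

\begin{example}[Quantiles]
Let $d=q=1$, let $\phi$ be as above, and let $Q(\mu)=\inf\{y:\mu((-\infty,y])\geq\alpha\}$ with $0<\alpha<1$. Take $v(x,\mu)=\phi(x-Q(\mu))$. We have $|Q(\cL(X))-Q(\cL(Y))|\leq\|X-Y\|_\infty$ and $|Q(\mu)|\leq M_1(\mu)/\min(\alpha,1-\alpha)$. With Proposition \ref{prop:coop}, this gives Hypotheses \ref{H1} and \ref{H3} for the $L^\infty$ norm.
\end{example}

\begin{example}[Diagonal dominance]
In any dimension, let $p\in[q,\infty]$ and $\kappa\geq0$, and suppose that
\[(v(x,\mu)-v(y,\mu))\cdot(x-y)\geq\kappa|x-y|^2,\qquad|v(x,\cL(X))-v(x,\cL(Y))|\leq\kappa\|X-Y\|_p.\]
With $D=X-Y$ we get $(1+\lambda\kappa)|D|\leq|D+\lambda(\tilde v(X)-\tilde v(Y))|+\lambda\kappa\|D\|_p$. Hence $v$ is $L^p$-accretive. The assumption becomes weaker as $p$ grows, and no order structure is involved.
\end{example}

\section{Estimates on accretive forward backward systems}\label{sec:key}
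Fix a basis, $T>0$ and $\rho\geq0$. For a process $g$, define
\[(\cU g)_t=\E_t\Big[e^{-\rho(T-t)}g_T+\int_t^Te^{-\rho(s-t)}g_sds\Big],\qquad(\cK g)_t=\int_0^t(\cU g)_sds.\]
These operators also act on bounded Borel functions $[0,T]\to\R$. There they are positive, and $\cK1\leq T+T^2$. Let $v_t=G$ for $t<T$ and $v_T=W_0$. Under \eqref{quad}, an equilibrium is a process $X$ such that
\begin{equation}\label{eq}
X=\xi-\cK AX,
\end{equation}
where $(AX)_t=v_t(X_t,\cL(X_t))$ and $\xi=X_0+\eta$. The backward component is $U=\cU AX$. From now on $\xi$ may be any process. In this section $A$ is also more general.

\begin{definition}
An \emph{accretive family} for $\N$ is a family of maps $A_t:\cE\to\cE$, $t\in[0,T]$, which sends processes to processes and satisfies, for some modulus $\bar\omega$,
\[\bN(A_tX-A_tY)\leq\bar\omega(\bN(X-Y)),\qquad\bN(X-Y)\leq\bN(X-Y+\lambda(A_tX-A_tY))\]
whenever $\bN(X-Y)<\infty$ and $\lambda>0$.
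\end{definition}

\subsection{An averaging formula}
For $k\geq1$, let $k'=k+\rho$, and set $\lambda_t=1/(kk')$ for $t<T$ and $\lambda_T=1/k$. Thus $\lambda_t\leq1/k$. Define
\[(Q_kh)_t=\E_t\Big[e^{-k'(T-t)}h_T+\int_t^Tk'e^{-k'(s-t)}h_sds\Big],\qquad(R_kh)_t=\int_0^tke^{-k(t-s)}(Q_kh)_sds.\]
On real functions these operators are positive, with $Q_k1=1$ and $R_k1\leq1-e^{-kT}$. By Lemma \ref{lem:jensen}, for $h\in\B$,
\begin{equation}\label{markov}
\bN(Q_kh)\leq Q_k\bN(h),\qquad\bN(R_kh)\leq R_k\bN(h)\qquad\text{on }[0,T].
\end{equation}

\begin{lemma}\label{lem:identity}
Let $D,g$ be processes, let $z\in\cE$ be $\cF_0$-measurable, and let $h=D-\lambda g$. Then
\[D=z-\cK g\quad\iff\quad\forall t,\ D_t=e^{-kt}z+(R_kh)_t.\]
In that case $D-\frac1k\cU g=Q_kh$. The same statements hold for real functions.
\end{lemma}
\begin{proof}
Say that a process $P$ has drift $b$ if $\E_sP_r=P_s+\int_s^r\E_sb_u\,du$ for all $s\leq r$. Solving the linear equation satisfied by $r\mapsto\E_sP_r$ shows that $\cU g$ is the only process $P$ with terminal value $g_T$ and drift $\rho P-g$. Likewise, $Q_kh$ is the only process $Y$ with terminal value $h_T$ and drift $k'(Y-h)$.

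Let two processes $P$ and $Y$ be related by $Y=D-P/k$. Then
\[-P=k(Y-D),\qquad Y_T-h_T=\frac{g_T-P_T}k,\qquad-P-\frac{\rho P-g}k=k'(Y-h)\ \text{ on }[0,T).\]
Consequently the pair of conditions $D=z-\int_0^\cdot P$, $P=\cU g$ is equivalent to the pair $D=z+\int_0^\cdot k(Y-D)$, $Y=Q_kh$. Integrating the last equation for $D$ gives the result.
\end{proof}

\begin{lemma}\label{lem:comparison}
Let $D=z-\cK g$ belong to $\B$. Suppose that, for some $k\geq1$ and some bounded Borel function $\varepsilon\geq0$,
\[\forall t,\qquad\bN(D_t-\lambda_tg_t)\leq\bN(D_t)+\lambda_t\varepsilon_t.\]
Then $\bN(D_t)\leq\bN(z)+(\cK\varepsilon)_t$ for all $t$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:identity} and \eqref{markov}, the bounded function $u=\bN(D)$ satisfies
\[u_t\leq e^{-kt}\bN(z)+(R_k(u+\lambda\varepsilon))_t.\]
By the real version of Lemma \ref{lem:identity}, the function $w=\bN(z)+\cK\varepsilon$ satisfies the same relation with equality. Hence $u-w\leq R_k(u-w)\leq(1-e^{-kT})\sup(u-w)^+$, which forces $u\leq w$.
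\end{proof}

\subsection{The key estimate}
\begin{prop}\label{prop:key}
Let $A$ be an accretive family and let $z\in\cE$ be $\cF_0$-measurable. Suppose that
\[X=\xi+z-\cK(AX+e),\qquad Y=\xi-\cK(AY+e'),\]
where $X-Y$ and $e-e'$ belong to $\B$. Then
\begin{equation}\label{key}
\bN(X_t-Y_t)\leq\bN(z)+\big(\cK\bN(e-e')\big)_t.
\end{equation}
If $e=e'$ and $P=\cU(AX-AY)$, then moreover $\bN(z)\leq\bN(z+\theta P_0)$ for all $\theta>0$.
\end{prop}
\begin{proof}
Let $D=X-Y$, $a=AX-AY$ and $M=\sup_t\bN(D_t)$. Apply accretivity to the pair $X'=X-\lambda a$ and $Y$. At each time we find
\begin{equation}\label{euler}
\bN(D-\lambda a)\leq\bN\big(X'-Y+\lambda(AX'-AY)\big)=\bN\big(D+\lambda(AX'-AX)\big)\leq\bN(D)+\lambda\varepsilon_k,
\end{equation}
where $\varepsilon_k=\bar\omega(\bar\omega(M)/k)$. So Lemma \ref{lem:comparison} applies with $g=a+e-e'$ and $\varepsilon=\varepsilon_k+\bN(e-e')$. Letting $k\to\infty$ proves \eqref{key}.

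If $e=e'$, then $z-P_0/k=(Q_k(D-\lambda a))_0$ by Lemma \ref{lem:identity}. By \eqref{markov}, \eqref{euler} and \eqref{key}, we get $\bN(z-P_0/k)\leq\bN(z)+\varepsilon_k/k$. The last claim follows from \eqref{left}.
\end{proof}

\subsection{Existence near an approximate solution}
Brownian motion has infinite $L^\infty$ norm, so we cannot look for solutions in $\B$. We look for them at finite distance from a reference process.

\begin{prop}\label{prop:exist}
Let $A$ be an accretive family, and suppose that $\bar X=\xi-\cK(A\bar X+e)$ with $e\in\B$. Then \eqref{eq} has a solution $X$ with $\bN(X_t-\bar X_t)\leq(\cK\bN(e))_t$ for all $t$.
\end{prop}
\begin{proof}
Let $BD=A(\bar X+D)-A\bar X$. For each $k$, the map $\lambda B$ is continuous and accretive on $\B$. By Theorem \ref{thm:martin}, $J=(I+\lambda B)^{-1}$ is defined on $\B$. We have $J0=0$, and accretivity at time $t$ gives
\[\bN((JD)_t-(JD')_t)\leq\bN(D_t-D'_t).\]
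By \eqref{markov}, the map $D\mapsto R_k(JD+\lambda e)$ is therefore a strict contraction of $\B$. Let $D^k$ be its fixed point, and let $g^k=BJD^k-e$.

Since $D^k-\lambda g^k=JD^k+\lambda e$, Lemma \ref{lem:identity} gives $D^k=-\cK g^k$. Lemma \ref{lem:comparison} then gives $\bN(D^k)\leq\cK\bN(e)\leq M$, with $M$ independent of $k$. The process $X^k=\bar X+D^k$ satisfies
\[X^k=\xi-\cK(AX^k+r^k),\qquad r^k=BJD^k-BD^k.\]
As $D^k-JD^k=\lambda BJD^k$, we have $\bN(r^k)\leq\bar\omega(\bar\omega(M)/k)$, which tends to $0$. By \eqref{key}, $(D^k)$ is a Cauchy sequence in $\B$. If $D$ is its limit, then $X=\bar X+D$ has the required properties.
\end{proof}

\section{Existence and uniqueness of solutions}\label{sec:master}

\subsection{Equilibria}
We return to $A_tX=v_t(X,\cL(X))$. Under Hypotheses \ref{H1} and \ref{H3} this is an accretive family for $\N$, by Lemma \ref{lem:lift} and Jensen's inequality on $\Omega^0$.

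For a flow $m$, we also use the frozen family $A^m_tX=v_t(X,m_t)$, which describes a single player. By Hypothesis \ref{H3}(c) and Lemma \ref{lem:lift}, it is an accretive family for both of the norms
\[\N_q(X)=\|\,|X|_*\|_q,\qquad\N_\infty(X)=\|\,|X|_*\|_\infty.\]

\begin{lemma}\label{lem:frozen}
Under Hypothesis \ref{H3}, for every process $\xi$ and every flow $m$, the equation $X=\xi-\cK A^mX$ has a unique solution $S(\xi,m)$. For every $\cF_0$-measurable $z\in\cE$ and every flow $m'$,
\begin{gather}
\|S(\xi,m)_t\|\leq C\sup_s\big(1+\|\xi_s\|+\E M_q(m_s)\big),\qquad\|S(\xi+z,m)_t-S(\xi,m)_t\|\leq C\|z\|,\label{fr1}\\
\E\|S(\xi,m)_t-S(\xi,m')_t\|_\infty\leq C\sup_s\E\sup_x|v_s(x,m_s)-v_s(x,m'_s)|<\infty.\label{fr2}
\end{gather}
\end{lemma}
\begin{proof}
For the norm $\N_q$, every process belongs to $\B$. Proposition \ref{prop:exist} with $\bar X=\xi$ and $e=-A^m\xi$ gives existence and the first bound. Proposition \ref{prop:key} gives uniqueness and the second bound.

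The right side of \eqref{fr2} is finite by Hypothesis \ref{H3}(b). Apply Proposition \ref{prop:exist} to $A^m$ and $\N_\infty$, with $\bar X=S(\xi,m')$ and $e=A^{m'}\bar X-A^m\bar X$. By uniqueness the resulting solution is $S(\xi,m)$, which proves \eqref{fr2}.
\end{proof}

\begin{thm}\label{thm:eq}
Assume Hypotheses \ref{H1} and \ref{H3}. For every basis, every $T>0$, $\rho\geq0$ and every process $\xi$, equation \eqref{eq} has a unique solution $X$, and $\|X_t\|\leq C(1+\sup_s\|\xi_s\|)$. If $z\in\cE$ is $\cF_0$-measurable and $Y$ is the solution associated with $\xi-z$, then
\begin{equation}\label{contraction}
\forall t\in[0,T],\qquad\bN(X_t-Y_t)\leq\bN(z).
\end{equation}
If Hypothesis \ref{H2} holds, then with $\hat\omega(r)=r+\omega(r)$ we also have
\begin{equation}\label{stab}
\|X_t-Y_t\|\leq C\hat\omega(\|z\|).
\end{equation}
\end{thm}
\begin{proof}
Any solution satisfies $X=S(\xi,\cL(X))$. Since $\N\leq c\|\cdot\|_\infty$, \eqref{fr2} shows that the difference of two solutions belongs to $\B$. Uniqueness then follows from \eqref{key}.

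For existence, take $\bar X=S(\xi,\delta_0)$ and $e=A^{\delta_0}\bar X-A\bar X$. By Hypothesis \ref{H3}(b), $\|e_t\|_\infty\leq L(1+\|\bar X_t\|_q)$ on $\Omega^0$, so $e\in\B$. Proposition \ref{prop:exist} and \eqref{fr1} give a solution and its bound.

To prove \eqref{contraction}, we may assume that $\bN(z)<\infty$. Take $\bar X=Y+z$ and $e=AY-A(Y+z)\in\B$. Proposition \ref{prop:exist} and uniqueness show that $X-Y\in\B$, so \eqref{key} applies.

In \eqref{stab}, $\bN(z)$ may be infinite. Let $m=\cL(Y)$, and take $\bar X=S(\xi,m)$ and $e=A^m\bar X-A\bar X$. By \eqref{fr1}, $\|\bar X_t-Y_t\|\leq C\|z\|$. By Hypothesis \ref{H2}, $\|e_t\|_\infty\leq\omega(\|\bar X_t-Y_t\|_q)$ on $\Omega^0$, and so $\bN(e_t)\leq C\omega(\|z\|)$. Proposition \ref{prop:exist} gives $\|X_t-\bar X_t\|\leq C\omega(\|z\|)$, and \eqref{stab} follows.
\end{proof}

\subsection{The master equation}
We now use the Brownian basis. Here $\Omega^0$ is the Wiener space of $B^0$ with its natural filtration, and $\Omega^1$ is the product of $[0,1]$ with the Wiener space of $B^1$. The filtration of $\Omega^1$ is generated by the first coordinate and by $B^1$.

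\begin{definition}\label{def:sol}
Let $W:[0,\infty)\times\R^d\times\cP_q\to\R^d$ be continuous, with linear growth locally uniformly in time. It is a \emph{solution} of \eqref{ME} if $W(0)=W_0$ and the following holds for all $T>0$, $x\in\R^d$ and $\cF_0$-measurable $\zeta\in\cH$. There are processes $X$ and $X^x$, starting from $\zeta$ and $x$, such that with $m=\cL(X)$ both
\[\big(X_t,W(T-t,X_t,m_t)\big)_{t\leq T}\quad\text{and}\quad\big(X^x_t,W(T-t,X^x_t,m_t)\big)_{t\leq T}\]
satisfy \eqref{FB}.
\end{definition}
By It\^o's formula, classical solutions with bounded derivatives in $(x,m)$ are solutions in this sense. For Lipschitz functions, the definition is the representation along characteristics which defines Lipschitz solutions in \cite{BLL,Meynard}.

\begin{thm}\label{thm:master}
Assume \eqref{quad} and Hypotheses \ref{H1} and \ref{H2}. For all $\rho,\sigma,\beta\geq0$, the master equation \eqref{ME} has a unique solution $W$ on $[0,\infty)$. With $\omega_3=\hat\omega\circ\hat\omega\circ\hat\omega$, the following hold for $t\leq T$.
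\begin{enumerate}
\item[(i)] $W(t,\cdot,\cdot)$ is $\N$-accretive.
\item[(ii)] $|W(t,x,\mu)-W(t,y,\nu)|\leq C\omega_3(|x-y|+\cW_q(\mu,\nu))$. In particular $W(t,\cdot,\cdot)$ is Lipschitz if $G$ and $W_0$ are.
\item[(iii)] If $W'$ is any solution for continuous data $G'(x,m)$, $W_0'(x,m)$ with $|G-G'|,|W_0-W_0'|\leq\varepsilon$, then $|W(t)-W'(t)|\leq C\omega_3(\varepsilon)$.
\end{enumerate}
The constants in (ii) and (iii) do not depend on $\rho,\sigma,\beta$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:swap}, Theorem \ref{thm:eq} and Lemma \ref{lem:frozen} apply on every interval $[t,T]$.

\emph{Step 1: continuity in the initial conditions.}
Let $\zeta,\chi\in\cE$ be $\cF_t$-measurable. On $[t,T]$, let $X^\zeta$ solve \eqref{eq} with $\xi=\zeta+\eta-\eta_t$, and set
\[m^\zeta=\cL(X^\zeta),\qquad X^{\chi,\zeta}=S(\chi+\eta-\eta_t,m^\zeta),\qquad\Gamma_t(\chi,\zeta)=\big(\cU A^{m^\zeta}X^{\chi,\zeta}\big)_t.\]
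Note that $X^{\zeta,\zeta}=X^\zeta$. Let $\delta=\|\zeta-\zeta'\|+\|\chi-\chi'\|$. By \eqref{stab}, $\E\cW_q(m^\zeta_s,m^{\zeta'}_s)\leq C\hat\omega(\delta)$. By \eqref{fr1} and \eqref{fr2}, $\|X^{\chi,\zeta}_s-X^{\chi',\zeta'}_s\|\leq C\hat\omega(\hat\omega(\delta))$. Therefore
\begin{equation}\label{gamma}
\|\Gamma_t(\chi,\zeta)-\Gamma_t(\chi',\zeta')\|\leq C\omega_3(\delta).
\end{equation}

\emph{Step 2: construction of $W$.}
Let $\mu=\sum p_i\delta_{x_i}$ have finite support. Take $t=0$ and choose $\zeta$ of law $\mu$. The frozen problem with flow $m^\zeta$, started from a point $x$, can be solved in the filtration of $(B^0,B^1)$ alone. By independence, its solution also solves the problem in the full filtration. So $X^{x,\zeta}$ is a nonanticipative functional of $(B^0,B^1)$, and $\Gamma_0(x,\zeta)$ is deterministic. Call this value $W(T,x,\mu)$, and set $W(0)=W_0$. The process $\sum_i1_{\{\zeta=x_i\}}X^{x_i,\zeta}$ solves the frozen problem started from $\zeta$. It thus equals $X^\zeta$, and
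\begin{equation}\label{mix}
m^\zeta=\sum_ip_i\cL(X^{x_i,\zeta}).
\end{equation}

We claim that for all $t\leq T$ and all $\cF_t$-measurable $\chi,\zeta\in\cE$,
\begin{equation}\label{decouple}
\Gamma_t(\chi,\zeta)=W(T-t,\chi,\cL(\zeta)).
\end{equation}
Suppose first that $\chi$ and $\zeta$ are constant on the sets $O_j\times O'_l$, for finite partitions $(O_j)\subset\cF^0_t$ and $(O'_l)\subset\cF^1_t$. Then $\cL(\zeta)$ equals a finitely supported measure $\mu_j$ on $O_j$. On $O_j\times O'_l$, take the functional constructed above for the horizon $T-t$, the measure $\mu_j$ and the value of $\zeta$. Evaluate it on the Brownian increments after time $t$.

These increments are independent of $\cF_t$. By \eqref{mix}, the conditional law of the resulting process is, on $O_j$, the shifted flow associated with $\mu_j$. This process therefore solves \eqref{eq}, and it equals $X^\zeta$. The same construction with the values of $\chi$ gives $X^{\chi,\zeta}$. This proves \eqref{decouple} for such pairs. For $t=0$ it shows that $W(T,x,\mu)$ does not depend on the choice of $\zeta$.

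Applying \eqref{gamma} to optimal couplings gives (ii) for finitely supported measures. Hence $W(T,\cdot,\cdot)$ extends to $\R^d\times\cP_q$ and satisfies (ii). Both sides of \eqref{decouple} are now continuous in $(\chi,\zeta)$, and the pairs considered above are dense. The claim follows.

\emph{Step 3: $W$ is the unique solution.}
Let $X=X^\zeta$, $X^x=X^{x,\zeta}$ and $m=m^\zeta$ start at time $0$. Their restrictions to $[t,T]$ solve the problems started from $X_t$ and $X^x_t$. So \eqref{decouple} gives the property required in Definition \ref{def:sol}. Linear growth follows from the bounds in Theorem \ref{thm:eq} and \eqref{fr1}. For $0<h\leq T$ we have
\[W(T,x,\mu)=\E\Big[e^{-\rho h}W(T-h,X^x_h,m_h)+\int_0^he^{-\rho s}G(X^x_s,m_s)ds\Big],\]
and $\|X^x_h-x\|+\|X_h-\zeta\|\leq C\sqrt h\,(1+|x|+M_q(\mu))$. Together with (ii), this gives continuity in time.

For any other solution, the processes of Definition \ref{def:sol} must be $X^\zeta$ and $X^{x,\zeta}$, by Theorem \ref{thm:eq} and Lemma \ref{lem:frozen}. Its value at $(T,x,\mu)$ is then $\Gamma_0(x,\zeta)$.

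\emph{Step 4: accretivity and stability.}
Let $\zeta,\zeta'$ be $\cF_0$-measurable with $\N(\zeta-\zeta')<\infty$. Any joint law can be realized in this way. By \eqref{contraction}, $X^\zeta-X^{\zeta'}\in\B$, and the last claim of Proposition \ref{prop:key} is (i).

For (iii), let $X',X'^x$ be characteristics of $W'$. Then $X'$ solves \eqref{eq} up to a source bounded by $\varepsilon$, so $\|X_t-X'_t\|\leq C\varepsilon$ by Proposition \ref{prop:exist}. Next, $X'^x$ solves the frozen problem with flow $m$ up to a source of norm at most $C\hat\omega(\varepsilon)$. By \eqref{key} for $\N_q$, $\|X^x_t-X'^x_t\|\leq C\hat\omega(\varepsilon)$. Inserting these bounds in the backward equation at time $0$ gives (iii).
\end{proof}

\begin{remark}
If $\N=\|\cdot\|_p$, $q\leq p\leq\infty$, then \eqref{contraction} shows that equilibrium flows satisfy $\E\cW_p(m_t,m'_t)\leq\cW_p(m_0,m'_0)$, whatever the horizon.
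\end{remark}

\subsection{Games with finitely many players}
The key estimate also controls the largest deviation of a player from the mean field limit. Let $\xi^i=\zeta^i+\sqrt{2\sigma}B^i+\sqrt{2\beta}B^0$ for $1\leq i\leq n$, where the $\zeta^i$ have a common law in $\cP_1$ and all the inputs are independent. The Pontryagin system for open loop Nash equilibria, in the filtration of all the inputs, is
\begin{equation}\label{nash}
X^i=\xi^i-\cK\big(v(X^i,m^i)\big),\qquad m^i=\frac1{n-1}\sum_{j\neq i}\delta_{X^j}.
\end{equation}
Let $\bar X^i$ be the copy of the mean field equilibrium driven by $\xi^i$. Let $m$ be the common flow of these copies and $\bar m^n$ their empirical measure.

\begin{corol}
Let $q=1$, and let $G,W_0$ be Lipschitz and satisfy Hypothesis \ref{H1}. For $n$ large, every solution of \eqref{nash} which is bounded in $L^1$ satisfies
\[\sup_t\E\max_i|X^i_t-\bar X^i_t|\leq Cr_n,\qquad r_n=\sup_t\E\Big[\cW_1(\bar m^n_t,m_t)+\frac1n\max_i|\bar X^i_t|\Big].\]
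\end{corol}
\begin{proof}
Take for $\Omega^0$ the space of all the inputs, and for $\Omega^1$ the interval $[0,1]$ with its full $\sigma$-field at all times. Identify $(X^i)$ with the process $X$ equal to $X^i$ on the $i$th of $n$ equal subintervals, and do the same for $\bar X$ and $\xi$. Then $\cL(X)$ is the empirical measure. Let $u$ be the quantity to be estimated.

We have $\cW_1(m^i,\cL(X))\leq\frac2n\max_j|X^j|$. So $X$ and $\bar X$ solve \eqref{eq} up to sources bounded by $\frac Cn\max_j|X^j|$ and $C\cW_1(\bar m^n,m)$. By \eqref{key}, $\E\cW_1(\cL(X_t),m_t)\leq C(r_n+u/n)$. Now $\bar X$ solves the frozen problem with flow $m$, while $X$ solves it up to a source bounded by $C\max_i\cW_1(m^i,m)$. Applying \eqref{key} with $\N_\infty$ gives $u\leq C(r_n+u/n)$.
\end{proof}
Here $r_n\to0$, by the conditional law of large numbers and the continuity of $t\mapsto\bar X^i_t$ in $L^1$.

\section{Necessity of accretivity}\label{sec:converse}
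The bound \eqref{contraction} is independent of the horizon, the discount rate and the noise. We now show that only accretive coefficients have such a bound. The proof uses two known ideas. Very impatient players follow the myopic dynamics $\dot X=-\tilde G(X)$, as in \cite{BC}. And a bounded semigroup of linear maps is nonexpansive for an equivalent norm \cite{RS}. Our dynamics are nonlinear, so we must also show that this renorming produces a homogeneous and law invariant norm.

\begin{thm}\label{thm:converse}
Let $G$ be Lipschitz on $\R^d\times\cP_q$ and let $W_0=0$. Let $\N_0$ be an admissible norm and $K\geq1$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every basis, every $T>0$, $\rho\geq0$, every process $\xi$ and every $\cF_0$-measurable $z\in\cE$, any solutions $X,Y$ of \eqref{eq} associated with $\xi+z$ and $\xi$ satisfy
\[\sup_{t\leq T}\E\,\N_0(X_t-Y_t)\leq K\,\E\,\N_0(z).\]
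\item[(ii)] $G$ is $\N$-accretive for an admissible norm $\N$ with $\N_0\leq\N\leq K\N_0$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:swap} and \eqref{contraction}, (ii) implies (i). Assume (i). Take $\Omega^0$ trivial, and $\Omega^1=[0,1]$ with its full $\sigma$-field at all times. Let
\[V(Y,D)=\tilde G(Y+D)-\tilde G(Y).\]
By Lemma \ref{lem:lift}, there is $\ell>0$ such that $\tilde G$ is $\ell$-Lipschitz for both $\|\cdot\|_q$ and $\N_0$. By a \emph{trajectory} we mean a solution in $\cH$, on some interval $[0,\tau]$, of
\[\dot D_s=-V(Y_s,D_s),\]
where $Y:[0,\tau]\to\cH$ is bounded and piecewise continuous. We call $Y$ its base.

\emph{Step 1: every trajectory satisfies $\N_0(D_s)\leq K\N_0(D_0)$.}
For $\rho>0$, let $T=\rho\tau$, $Y^\rho_t=Y_{t/\rho}$ and $\xi=Y^\rho+\cK AY^\rho$. Then $Y^\rho$ solves \eqref{eq}. After rescaling time, $Y^\rho_t+D^\rho_{t/\rho}$ solves \eqref{eq} with $\xi+D_0$ if and only if
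\[D^\rho_s=D_0-\int_0^s\int_r^\tau\rho^2e^{-\rho^2(u-r)}V(Y_u,D^\rho_u)\,du\,dr.\]
If $\rho^2\geq8\ell$, the right side defines a $\frac12$-Lipschitz map on $C([0,\tau];\cH)$ for the norm $\sup_se^{-4\ell s}\|D_s\|_q$. So $D^\rho$ exists. After integration in $r$, the kernel differs from $1_{\{u\leq s\}}$ by at most $2\rho^{-2}$ in $L^1(du)$. Hence $D$ is a fixed point up to $O(\rho^{-2})$, and $D^\rho\to D$ uniformly as $\rho\to\infty$. By (i), $\N_0(D^\rho_s)\leq K\N_0(D_0)$, and lower semicontinuity gives the claim.

\emph{Step 2: a Lyapunov function.}
Let $\nu(D)$ be the supremum of $\N_0(D_\tau)$ over all trajectories starting from $D$, with $\tau\geq0$. Then $\N_0\leq\nu\leq K\N_0$. By concatenation, $\nu$ is nonincreasing along trajectories. It is lower semicontinuous, because $D_\tau$ depends continuously on $D_0$ for a fixed base.

If $D$ is a trajectory with base $Y$, then $-D$ is a trajectory with base $Y+D$. Thus $\nu$ is even. If $D,D'$ have the same base $Y$ and start from $a+b$ and $a$, then $D-D'$ is a trajectory from $b$ with base $Y+D'$. Thus $\nu(a+b)\leq\nu(a)+\nu(b)$.

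Finally, $\nu$ is invariant under measure preserving bijections of $\Omega^1$ (modulo null sets), since $\tilde G$ commutes with them. If $D,D'$ have the same law and $\varepsilon>0$, matching the preimages of small cubes gives such a bijection $\pi$ with $\|D\circ\pi-D'\|_\infty\leq\varepsilon$. Then $\nu(D')\leq\nu(D)+Kc\varepsilon$. So $\nu$ is law invariant.

\emph{Step 3: the norm.}
Set $\N(D)=\sup_{s>0}\nu(sD)/s$. This map is absolutely homogeneous, subadditive, lower semicontinuous and law invariant, and $\N_0\leq\N\leq K\N_0$. It is therefore admissible. Suppose that $\N_0(D)<\infty$. Writing $s=nh+r$ with $0\leq r<h$ gives $\nu(sD)\leq n\nu(hD)+Kh\N_0(D)$. It follows that
\begin{equation}\label{fekete}
\N(D)=\lim_{h\downarrow0}\frac{\nu(hD)}h.
\end{equation}

\emph{Step 4: accretivity.}
Fix $Y,D\in\cH$ with $\N_0(D)<\infty$, and fix $\varepsilon>0$ and $n\geq1$. Let $Z$ be the trajectory on $[0,\varepsilon]$ which starts from $D/n$ and has base
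\[Y_s=Y+\frac inD\quad\text{for }\frac{i\varepsilon}n\leq s<\frac{(i+1)\varepsilon}n.\]
A telescoping sum gives $\int_0^\varepsilon V(Y_s,D/n)ds=\frac\varepsilon nV(Y,D)$. By Step 1, $\N_0(Z_s)\leq K\N_0(D)/n$, and so $\N_0(Z_s-D/n)\leq\varepsilon\ell K\N_0(D)/n$. Consequently
\[\N_0\Big(Z_\varepsilon-\frac{D-\varepsilon V(Y,D)}n\Big)\leq\frac{\varepsilon^2\ell^2K}n\N_0(D).\]
Since $\nu(Z_\varepsilon)\leq\nu(D/n)$, subadditivity yields
\[n\,\nu\Big(\frac{D-\varepsilon V(Y,D)}n\Big)\leq n\,\nu\Big(\frac Dn\Big)+\varepsilon^2\ell^2K^2\N_0(D).\]
Let $n\to\infty$ and use \eqref{fekete}. We obtain $\N(D-\varepsilon V(Y,D))\leq\N(D)+O(\varepsilon^2)$, and \eqref{left} gives (ii).
\end{proof}

\begin{remark}
For $K=1$, the theorem says that equilibria are nonexpansive in a norm exactly when $G$ is accretive in that norm. For the $L^2$ norm this characterizes displacement monotonicity. The proof uses the freedom to choose $\xi$, in the form of idiosyncratic shocks known in advance. We make no claim of necessity when only Brownian noise is allowed in (i).
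\end{remark}

\section{Master equations with general Hamiltonians}\label{sec:general}
We now drop \eqref{quad}. Let $\rho=0$ and $q=p\in[2,\infty)$, and let $j(x)=|x|^{p-2}x$. Given $X,Y,U,V\in\cH$, write $D=X-Y$ and $P=U-V$. Set $\Delta F=F(X,\cL(X),U)-F(Y,\cL(Y),V)$, define $\Delta G$ and $\Delta W_0$ in the same way, and let
\[\mathcal M=j(D)\cdot\Delta G+P\cdot\nabla j(D)\Delta F.\]

\begin{hyp}[$L^p$-monotonicity]\label{H4}
The functions $F,G,W_0$ are Lipschitz, with the distance $\cW_p$ on measures. There are $\alpha>0$ and $L\geq0$ such that, for all $X,Y,U,V\in\cH$,
\[\E[j(D)\cdot\Delta W_0]\geq0,\qquad\E\mathcal M\geq0,\qquad\E\mathcal M\geq\alpha\E\big[|D|^{p-2}|P|^2\big]-L\E|D|^p.\]
\end{hyp}
For $p=2$, this is joint monotonicity together with the weak-strong monotonicity in $W$ of \cite{Meynard}.

\begin{thm}\label{thm:general}
Under Hypothesis \ref{H4}, for all $\sigma,\beta\geq0$, equation \eqref{ME} has a unique solution on $[0,\infty)$ which is Lipschitz on $\R^d\times\cP_p$, locally uniformly in time.
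\end{thm}
\begin{proof}
We use the continuation method of \cite{HP}. We work with processes for which $[X]=\sup_t\|X_t\|_{L^p(\Omega)}$ is finite. Add sources $a_t$ to $F$, $b_t$ to $G$ and $b_T$ to $W_0$ in \eqref{FB}.

\emph{Step 1: a priori estimate.}
Consider two equilibria $(X,U)$ and $(Y,V)$, with sources $(a,b)$ and $(a',b')$. Let $\varepsilon=\|D_0\|_{L^p(\Omega)}+[a-a']+[b-b']$. Gronwall's lemma for the backward equation gives $[P]\leq C([D]+\varepsilon)$. Since $D$ is absolutely continuous, the product rule gives
\[\E[j(D_T)\cdot P_T]-\E[j(D_0)\cdot P_0]=-\E\int_0^T\big(\mathcal M+j(D)\cdot(b-b')+P\cdot\nabla j(D)(a-a')\big)dt.\]
The inequalities of Hypothesis \ref{H4} hold at each point of $\Omega^0$, hence also after integration. The first one and H\"older's inequality give
\[\int_0^T\E\mathcal M_t\,dt\leq C\varepsilon([D]+\varepsilon)^{p-1}.\]
Next we use the Lipschitz continuity of $F$, the bound $2|D|^{p-1}|P|\leq|D|^p+|D|^{p-2}|P|^2$ and the third inequality. They give
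\[\frac d{dt}\E|D_t|^p\leq C\big(\E|D_t|^p+\E\mathcal M_t+\varepsilon[D]^{p-1}\big).\]
Since $\E\mathcal M_t\geq0$, Gronwall's lemma yields $[D]^p\leq C\varepsilon([D]+\varepsilon)^{p-1}$. Therefore
\begin{equation}\label{apriori}
[D]+[P]\leq C\varepsilon.
\end{equation}

\emph{Step 2: continuation.}
We have $P\cdot\nabla j(D)P\geq|D|^{p-2}|P|^2$. So the coefficients $(\theta F+(1-\theta)u,\theta G,\theta W_0)$ satisfy Hypothesis \ref{H4} uniformly in $\theta\in[0,1]$. For $\theta=0$, the system is solved explicitly for all sources. Suppose that it is solvable for all sources at some $\theta$. For a nearby $\theta'$, move the difference of the coefficients into the sources. By \eqref{apriori}, the resulting map on pairs $(X,U)$ is a contraction when $|\theta'-\theta|$ is below a fixed constant. We reach $\theta=1$ in finitely many steps, and uniqueness follows from \eqref{apriori}.

\emph{Step 3: the master equation.}
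Repeat the exchange used in Lemma \ref{lem:swap}, now exchanging $(x,u)$ with $(y,u')$ and taking $U=V$ outside $O\cup O'$. Divide by the probability of $O\cup O'$ and let it tend to $0$. This shows that the three inequalities of Hypothesis \ref{H4} hold pointwise when the measure argument is frozen.

Steps 1 and 2 therefore also apply to \eqref{FB} with a given flow $m=\cL(Z)$, where $[Z]<\infty$. Replacing $Z$ by $Z'$ amounts to adding sources of size $C[Z-Z']$. Let $\Gamma_t(\chi,\zeta)$ be, as before, the value at time $t$ of the backward component for a player starting from $\chi$ in a population starting from $\zeta$. By \eqref{apriori}, $\Gamma_t$ is Lipschitz for the norm of $L^p(\Omega)$, and all the processes involved have norms growing at most linearly in those of $\chi$ and $\zeta$.

Steps 2 and 3 of the proof of Theorem \ref{thm:master} use only these bounds and the unique solvability of the two systems. They now apply with $L^p(\Omega)$ in place of $\cE$. For uniqueness, note that the characteristics of any Lipschitz solution are bounded in $L^p(\Omega)$.
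\end{proof}

\begin{example}
Let $F=\nabla H(u)$ with $0<h_1I\leq D^2H\leq h_2I$, and let $G(x,m)$ and $W_0$ be Lipschitz and $L^p$-accretive. If $d=1$, Hypothesis \ref{H4} holds for every $p\geq2$. In any dimension it holds if
\[1-\frac2p<\gamma:=\frac{2\sqrt{h_1h_2}}{h_1+h_2},\]
a condition similar to those for $L^p$-dissipativity of elliptic operators \cite{CM}. Indeed, $\Delta F=SP$ with $S$ symmetric and $h_1I\leq S\leq h_2I$. Kantorovich's inequality gives $P\cdot SP\geq\gamma|P||SP|$. Also $2(e\cdot P)(e\cdot SP)\geq P\cdot SP-|P||SP|$ for every unit vector $e$. Taking $e=D/|D|$, we find
\[P\cdot\nabla j(D)SP\geq\frac12\Big(p-\frac{p-2}\gamma\Big)h_1|D|^{p-2}|P|^2.\]
\end{example}

\begin{example}
Take $\phi$ in Example \ref{ex:pair} to be $\ell$-Lipschitz, and add a confinement $\kappa x$ to $v$, with any $\kappa>0$. Then $\Delta v=\kappa D+\E'[a(D-D')]$, where $D'$ is an independent copy of $D$ and $0\leq a\leq\ell$. By convexity, $j(D)(D-D')\geq-|D'|^p/p$. So $v$ is $L^p$-accretive as soon as $p\geq\max(2,\ell/\kappa)$. Theorem \ref{thm:general} thus covers non-reciprocal attraction with arbitrarily weak confinement, for every Hamiltonian of the previous example.
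\end{example}

\section{Concluding remarks and perspectives}
For quadratic Hamiltonians, the global theory of displacement monotone games does not depend on the Hilbert structure. It depends only on accretivity in a law invariant norm, and that property is also necessary for uniform stability.

Several questions remain. We have not studied higher regularity. A Lipschitz bound such as Theorem \ref{thm:master}(ii) is the a priori estimate used in \cite{CCD,GMMZ,BMM} to continue classical solutions, and we expect those arguments to apply to smooth accretive data. Our uniqueness statement concerns solutions defined along characteristics. We do not know a viscosity formulation, like that of \cite{Bertucci,Meynard}, for norms which are not smooth. Finally, for general Hamiltonians it would be interesting to identify the condition which plays the role of accretivity in Theorem \ref{thm:converse}.

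\end{document}
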